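\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Strong ratio limits for birth--death chains]{Tur\'{a}n type inequalities, random walk polynomials and the strong ratio limit conjecture of van Doorn and Schrijner}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A birth--death chain has the strong ratio limit property if all quotients of its $n$-step transition probabilities converge. The problem of deciding when this happens goes back to Karlin and McGregor (1959). Van Doorn and Schrijner (1995) found a sufficient condition in terms of the random walk polynomials and conjectured that it is necessary. We disprove this conjecture by explicit chains which are small perturbations of simple random walk. We also give a characterization that is valid for every birth--death chain: the property holds if and only if a long bridge contains a self-transition with probability tending to one. Finally, we determine exactly how fast the normalized return probabilities $\sigma_n$ may decay before the conjecture breaks down. It is true whenever $\sum_n\log n/(n\log(1/\sigma_n))$ diverges, with no regularity assumption, and this series condition cannot be improved. The proofs combine a renormalization at the endpoint of the support, a comparison of polynomial systems which share one chain sequence, and a Tur\'{a}n type inequality.
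\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

Let $p_{ij}(n)$ be the $n$-step transition probabilities of a birth--death chain on $\mathbb{N}_0$. The chain has the \emph{strong ratio limit property} (SRLP) if the limits
\begin{equation*}
\lim_{n\to\infty}\frac{p_{ij}(n)}{p_{kl}(n)}\qquad(i,j,k,l\in\mathbb{N}_0)
\end{equation*}
exist and are finite; in particular, the denominators must be eventually positive. These limits were first studied by Karlin and McGregor \cite{KM59}. For more general Markov chains, see Orey \cite{Or61}, Pruitt \cite{Pr65} and Kesten \cite{Ke95}.

The basic obstruction is parity. A chain without self-transitions has period two, and a chain which makes only finitely many self-transitions behaves periodically in the long run. Van Doorn and Schrijner \cite{DS95} proved a result which amounts to saying that, after a normalization, every other birth--death chain has the SRLP. They conjectured the converse. Van Doorn \cite{Do18a} derived from their result a sufficient condition on the one-step probabilities which contains the earlier ones, and he developed the interpretation as `asymptotic aperiodicity' \cite{Do18b}. Van Doorn and Szwarc \cite{DS19} translated the conjecture into a statement on Christoffel functions and proved it under regularity assumptions on the orthogonalization measure. To our knowledge, this is the strongest previous result.

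The purpose of this paper is to settle the conjecture. We show that it is false, we give a characterization which replaces it, and we find the precise range of decay rates in which it is true.

\subsection{Underlying setting and basics about random walk polynomials}

Let $a_n>0$, $b_n\geq0$, $c_{n+1}>0$ and $a_n+b_n+c_n\leq1$ for $n\in\mathbb{N}_0$, where $c_0:=0$. From the state $n$, the chain moves to $n+1$, $n$ and $n-1$ with probabilities $a_n$, $b_n$ and $c_n$, respectively, and it is killed otherwise. We call it \emph{stochastic} if $a_n+b_n+c_n\equiv1$. A step from $n$ to $n$ is a \emph{self-transition}. The \emph{weight} of a path is the product of its one-step probabilities. The \emph{bridge} of length $2n$ is the chain started at $0$ and conditioned to be at $0$ at time $2n$.

The random walk polynomials are given by $P_0(x)=1$ and
\begin{equation}\label{eq:rec}
xP_n(x)=a_nP_{n+1}(x)+b_nP_n(x)+c_nP_{n-1}(x)\qquad(n\in\mathbb{N}_0).
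\end{equation}
Put
\begin{equation*}
h(0):=1,\qquad h(n+1):=\frac{a_n}{c_{n+1}}h(n),\qquad H(n):=\sum_{j=0}^nh(j).
\end{equation*}
We use the following standard facts \cite{Ch78,DS95,KM59}.
\begin{itemize}
\item The $P_n$ are orthogonal with respect to a unique probability measure $\mu$ on $[-1,1]$, which has infinite support, and
\begin{equation}\label{eq:KM}
p_{ij}(n)=h(j)\int x^nP_i(x)P_j(x)\,\mathrm{d}\mu(x).
\end{equation}
In particular, $h(i)p_{ij}(n)=h(j)p_{ji}(n)$.
\item The number $\eta:=\max\operatorname{supp}\mu$ is positive, $\operatorname{supp}\mu\subseteq[-\eta,\eta]$, and $P_n(\eta)>0$ for all $n$.
\end{itemize}
Finally, let
\begin{equation*}
C_n:=\frac{\int_{[-1,0)}|x|^n\,\mathrm{d}\mu(x)}{\int_{(0,1]}x^n\,\mathrm{d}\mu(x)},\qquad R_n:=(-1)^n\frac{P_n(-\eta)}{P_n(\eta)},\qquad R:=\lim_{n\to\infty}R_n\in[1,\infty].
\end{equation*}
The limit exists because $(R_n)_{n\in\mathbb{N}_0}$ is nondecreasing (Lemma~\ref{lma:R}).

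\subsection{The conjecture and outline of the paper}

By \cite[Theorems 3.1 and 3.2]{DS95}, the SRLP is equivalent to $C_n\to0$, and it holds whenever $R=\infty$.

\begin{conjecture}[van Doorn and Schrijner \cite{DS95}; see also \cite{Do18a,DS19}]
The SRLP holds if and only if $R=\infty$.
\end{conjecture}

In Section~\ref{sec:char}, we prove that the SRLP holds if and only if the probability that the bridge of length $2n$ has no self-transition tends to zero (Theorem~\ref{thm:char}). This characterization involves no cancellation, so it can be checked by rough estimates.

In Section~\ref{sec:counter}, we use it to disprove the conjecture (Theorem~\ref{thm:counter}). For every $\alpha>0$, there is a stochastic counterexample with
\begin{equation}\label{eq:example}
0\leq a_n-c_n=\mathcal{O}\left(\frac{(\log n)^{1+2\alpha}}{n}\right),\qquad b_n=\frac{1}{(n+3)^2(\log(n+3))^{1+\alpha}},
\end{equation}
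whose measure has a continuous positive density on $(-1,1)$.

In Section~\ref{sec:range}, we show that the condition
\begin{equation}\label{eq:D}
\sum_{n=2}^\infty\frac{\log n}{n\log(\eta^{2n}/p_{00}(2n))}=\infty
\end{equation}
implies the conjecture, and even the identity $\limsup_{n\to\infty}C_n=R^{-2}$. We also show that \eqref{eq:D} is best possible (Theorem~\ref{thm:range}). In particular, the conjecture holds for stochastic chains with $a_n,c_n\to1/2$ and $a_n-c_n=\mathcal{O}(n^{-1}\log n)$, which should be compared with \eqref{eq:example}.

Our approach has parallels with Kahler's treatment of the associated symmetric Pollaczek polynomials \cite{Ka21}. He rescales a system of random walk polynomials to the endpoint of its support and compares systems whose recurrences share a chain sequence. He then controls quotients of consecutive terms by a Tur\'{a}n type inequality for an auxiliary system. We use similar tools for the quotients $p_{00}(n+1)/p_{00}(n)$. Our auxiliary systems keep the chain sequence $(a_{n-1}c_n)_{n\in\mathbb{N}}$ and have the diagonal coefficients $tb_n$ with $t\in[-1,1]$. The Tur\'{a}n type inequality concerns the expansion of their moments in powers of $t$. These systems are introduced in Section~\ref{sec:trans}, after some preliminaries in Section~\ref{sec:prelim}.

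\section{Preliminaries}\label{sec:prelim}

For a stochastic chain, the classical formula for escape probabilities gives
\begin{equation}\label{eq:green}
g_j:=\sum_{n=0}^\infty p_{jj}(n)=h(j)\sum_{n=j}^\infty\frac{1}{a_nh(n)}\in(0,\infty].
\end{equation}
Reversibility and the Cauchy--Schwarz inequality yield, for all $m,n\in\mathbb{N}_0$,
\begin{equation}\label{eq:CS}
p_{00}(2n)=\sum_{j=0}^n\frac{p_{0j}(n)^2}{h(j)}\geq\frac{1}{H(m)}\left(\sum_{j=0}^mp_{0j}(n)\right)^2.
\end{equation}
In particular, $p_{00}(2n)\geq1/H(n)$ for stochastic chains.

The following theorem of M\'{a}t\'{e} and Nevai \cite{MN83} is needed only to describe the measures of our examples.

\begin{theorem}\label{thm:MN}
If $\sqrt{a_{n-1}c_n}\to1/2$ and $b_n\to0$, and if both sequences have bounded variation, then $\mu$ is absolutely continuous on $(-1,1)$, and its density is continuous and positive there.
\end{theorem}

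We also need an elementary convolution estimate for moment sequences.

\begin{lemma}\label{lma:conv}
Let $\nu$ be a finite measure on $[0,1]$, let $U(k):=\int y^k\,\mathrm{d}\nu(y)$, and let $\vartheta\in(0,1)$. Then, for all $k,T\in\mathbb{N}_0$,
\begin{equation*}
\sum_{i=T}^{k-T}U(i)U(k-i)\leq(k+1)\,\nu((\vartheta^2,1])\,U(k)+4\sum_{T\leq i\leq k/2}\vartheta^i\,U(\lfloor i/2\rfloor)\,U(k-i).
\end{equation*}
\end{lemma}

\begin{proof}
Write $U=U_-+U_+$, where $U_-$ and $U_+$ are the contributions of $[0,\vartheta^2]$ and $(\vartheta^2,1]$. H\"older's inequality gives $U_+(i)U_+(k-i)\leq U_+(0)U_+(k)$, which accounts for the first term. If $i\leq k/2$ and $y_-\leq y_+$, then $y_+^iy_-^{k-i}\leq y_-^iy_+^{k-i}$, and hence $U_+(i)U_-(k-i)\leq U_-(i)U_+(k-i)$. By the symmetry $i\leftrightarrow k-i$, the remaining products therefore sum to at most
\begin{equation*}
4\sum_{T\leq i\leq k/2}U_-(i)U(k-i).
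\end{equation*}
Finally, $y^i\leq\vartheta^iy^{\lfloor i/2\rfloor}$ for $y\in[0,\vartheta^2]$, so $U_-(i)\leq\vartheta^iU(\lfloor i/2\rfloor)$.
\end{proof}

\section{Transformation into normalized and auxiliary systems}\label{sec:trans}

The polynomials $P_n(\eta x)/P_n(\eta)$ satisfy \eqref{eq:rec} with the coefficients
\begin{equation*}
\frac{a_nP_{n+1}(\eta)}{\eta P_n(\eta)},\qquad\frac{b_n}{\eta},\qquad\frac{c_nP_{n-1}(\eta)}{\eta P_n(\eta)},
\end{equation*}
whose sum is $1$. This is the rescaling used in \cite{Ka21}; probabilistically, it is a Doob transform, cf. \cite{DS19}. It multiplies the weight of a path of length $n$ from $i$ to $j$ by $\eta^{-n}P_j(\eta)/P_i(\eta)$. Thus it does not affect the SRLP, the bridges, $C_n$, $R_n$ or condition \eqref{eq:D}. We call a chain \emph{normalized} if it is stochastic and $\eta=1$, and we assume this for the rest of the section.

Let
\begin{equation*}
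s_n:=p_{00}(n),\qquad\sigma_n:=s_{2n},\qquad\epsilon_n:=1-\frac{\sigma_{n+1}}{\sigma_n},\qquad\varrho_n:=\frac{s_{2n+1}}{s_{2n}}.
\end{equation*}
Since $s_n$ is the $n$th moment of $\mu$, we have $\sigma_n^2\leq\sigma_{n-1}\sigma_{n+1}$ and $\sigma_n^{1/n}\to1$. Hence $(\epsilon_n)_{n\in\mathbb{N}_0}\subseteq(0,1)$ is nonincreasing and tends to $0$. Moreover,
\begin{equation}\label{eq:mono}
s_m\leq\sigma_n\qquad(m\geq2n).
\end{equation}

The next two lemmas are essentially contained in \cite{Do18a,Do18b,DS95}. We include the short proofs.

\begin{lemma}\label{lma:R}
The sequence $(R_n)_{n\in\mathbb{N}_0}$ is nondecreasing, and $R=1$ if and only if $b_n\equiv0$. One has $R<\infty$ if and only if
\begin{equation*}
S:=\sum_{n=0}^\infty\frac{1}{a_nh(n)}\sum_{j=0}^nb_jh(j)=\sum_{j:\,b_j>0}b_jg_j<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
At $x=-1$, \eqref{eq:rec} reads $a_n(R_{n+1}-R_n)=c_n(R_n-R_{n-1})+2b_nR_n$. Multiplying by $h(n)$ and summing, we get
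\begin{equation*}
a_nh(n)(R_{n+1}-R_n)=2\sum_{j=0}^nb_jh(j)R_j.
\end{equation*}
Since $R_0=1$, the first two assertions follow. If $t_n$ is the $n$th term of the first series defining $S$, we also obtain $R_n+2t_n\leq R_{n+1}\leq(1+2t_n)R_n$. Thus $1+2S\leq R\leq e^{2S}$. The two expressions for $S$ agree by \eqref{eq:green}.
\end{proof}

Note that $S$ is the expected total number of self-transitions of the chain started at $0$.

\begin{lemma}\label{lma:limits}
Every weak limit point of the probability measures $\sigma_n^{-1}x^{2n}\,\mathrm{d}\mu(x)$ has the form $(1-\gamma)\delta_1+\gamma\delta_{-1}$ with $\gamma\in[0,1/2]$ and $\gamma/(1-\gamma)\leq R^{-2}$. Along a corresponding subsequence, $\varrho_n\to1-2\gamma$, both $C_{2n}$ and $C_{2n+1}$ tend to $\gamma/(1-\gamma)$, and
\begin{equation}\label{eq:limits}
\frac{p_{ij}(2n-2m)}{\sigma_n}\to h(j)\left(1-\gamma+(-1)^{i+j}\gamma R_iR_j\right)\qquad(i,j,m\in\mathbb{N}_0).
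\end{equation}
The SRLP is equivalent to $\varrho_n\to1$, and also to $C_n\to0$.
\end{lemma}

\begin{proof}
The integral of $1-x^2$ with respect to the $n$th measure is $\epsilon_n$, so limit points are supported on $\{\pm1\}$. The positive measure $\sigma_n^{-1}(x^{2n-2m}-x^{2n})\,\mathrm{d}\mu(x)$ has mass $\sigma_{n-m}/\sigma_n-1\to0$. Hence \eqref{eq:limits} follows from \eqref{eq:KM}. Its left-hand side is nonnegative, so $\gamma R_iR_{i+1}\leq1-\gamma$ for all $i$. This gives the bounds on $\gamma$. The limits of $\varrho_n$, $C_{2n}$ and $C_{2n+1}$ are immediate.

If $\varrho_n\to1$, then $\delta_1$ is the only limit point. By \eqref{eq:KM}, both $p_{ij}(2n)/\sigma_n$ and $p_{ij}(2n+1)/\sigma_n$ tend to $h(j)$, and the SRLP follows. Conversely, under the SRLP the quotient $s_{n+1}/s_n=b_0+a_0p_{10}(n)/p_{00}(n)$ converges. Its limit is $1$ because $\epsilon_n\to0$.
\end{proof}

We now introduce the auxiliary systems. For $t\in[-1,1]$, let $J_t$ be the Jacobi matrix with diagonal entries $tb_n$ and off-diagonal entries $\sqrt{a_{n-1}c_n}$. Let $\mu_t$ be the corresponding orthogonalization measure. Then $\mu_1=\mu$, and $\mu_0$ is symmetric. The entries of $J_t$ are dominated in modulus by those of $J_1$, so $\|J_t\|\leq\|J_1\|=1$ and $\operatorname{supp}\mu_t\subseteq[-1,1]$.

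Let $w_l(n)$ be the total weight of the paths of length $n$ from $0$ to $0$ with exactly $l$ self-transitions. It vanishes unless $n-l\in2\mathbb{N}_0$. A closed path crosses each edge equally often in both directions, so
\begin{equation*}
W_n(t):=\int x^n\,\mathrm{d}\mu_t(x)=\sum_{l=0}^nw_l(n)t^l.
\end{equation*}

\begin{lemma}\label{lma:shift}
For fixed $l\in\mathbb{N}_0$ and $i\in\mathbb{Z}$, as $n\to\infty$,
\begin{equation*}
w_l(2n+i+2)-w_l(2n+i)=o(\sigma_n),\qquad s_{2n+i+2}-s_{2n+i}=o(\sigma_n).
\end{equation*}
\end{lemma}

\begin{proof}
Since $\sigma_{n-1}/\sigma_n\to1$, we may assume that $i\geq0$. Put $D_n:=(W_{2n+i+2}-W_{2n+i})/\sigma_n$. For $t\in[-1,1]$ and $\delta\in(0,1)$, splitting the integral at $x^2=1-\delta$ gives
\begin{equation*}
|D_n(t)|\leq\frac{1}{\sigma_n}\int x^{2n}(1-x^2)\,\mathrm{d}\mu_t(x)\leq\frac{\delta W_{2n}(t)+(1-\delta)^n}{\sigma_n}\leq\delta+\frac{(1-\delta)^n}{\sigma_n}.
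\end{equation*}
As $\sigma_n^{1/n}\to1$, we get $D_n\to0$ on $[-1,1]$. The case $t=1$ is the second assertion. By \eqref{eq:mono}, $|D_n|\leq2$ on the complex unit disk. Vitali's theorem now shows that every Taylor coefficient of $D_n$ tends to $0$.
\end{proof}

\section{A Tur\'{a}n type inequality and a characterization of the SRLP}\label{sec:char}

For an arbitrary birth--death chain, let $L_n$ be the number of self-transitions of the bridge of length $2n$. Put
\begin{equation*}
z_n:=\mathbb{P}(L_n=0),\qquad\varrho_n:=\frac{p_{00}(2n+1)}{\eta\,p_{00}(2n)}.
\end{equation*}
For a normalized chain, $z_n$ is the quotient of the $2n$th moments of $\mu_0$ and $\mu$.

\begin{theorem}\label{thm:char}
Every limit point $(z,\varrho)$ of the sequence $((z_n,\varrho_n))_{n\in\mathbb{N}}$ satisfies
\begin{equation}\label{eq:region}
1-z\leq\varrho\leq\sqrt{1-z^2}.
\end{equation}
Moreover, the following are equivalent:
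\begin{enumerate}[(i)]
\item the chain has the SRLP,
\item $z_n\to0$,
\item $L_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

One consequence is a comparison principle.

\begin{corollary}\label{cor:comp}
Suppose that two chains satisfy $a_{n-1}c_n=a_{n-1}'c_n'$ $(n\in\mathbb{N})$ and $b_n\leq b_n'$ $(n\in\mathbb{N}_0)$. If the first chain has the SRLP, then so has the second.
\end{corollary}

The Cauchy--Schwarz inequality bounds an odd moment of $\mu$ by the neighboring even moments. To prove the SRLP, one needs to bound an even moment by the neighboring odd ones. The following inequality holds for both parities, and it provides this bound for paths with many self-transitions. Its proof uses the classical representation of complete symmetric polynomials by exponential random variables.

\begin{lemma}\label{lma:turan}
For every $n\in\mathbb{N}_0$, there is a finite measure $\lambda_n$ on $[0,\infty)$ such that
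\begin{equation}\label{eq:moments}
l!\,w_l(2n+l)=\int y^l\,\mathrm{d}\lambda_n(y)\qquad(l\in\mathbb{N}_0).
\end{equation}
Consequently,
\begin{equation}\label{eq:turan}
w_l(m)^2\leq\frac{l+1}{l}\,w_{l-1}(m-1)\,w_{l+1}(m+1)\qquad(l,m\in\mathbb{N}).
\end{equation}
\end{lemma}

\begin{proof}
Deleting the self-transitions from a path counted by $w_l(2n+l)$ leaves a closed path $\omega=(\omega_0,\ldots,\omega_{2n})$ without self-transitions. The paths which lead to a given $\omega$ have total weight
\begin{equation*}
\mathrm{wt}(\omega)\sum_{l_0+\cdots+l_{2n}=l}\ \prod_{i=0}^{2n}b_{\omega_i}^{l_i}=\frac{\mathrm{wt}(\omega)}{l!}\,\mathbb{E}\,Y_\omega^l,\qquad Y_\omega:=\sum_{i=0}^{2n}b_{\omega_i}E_i.
\end{equation*}
Here $E_0,\ldots,E_{2n}$ are independent exponential variables with mean $1$, so that $\mathbb{E}\,E_i^k=k!$. Let $\lambda_n$ be the sum of the laws of the $Y_\omega$, weighted by $\mathrm{wt}(\omega)$. This proves \eqref{eq:moments}. If $m-l=2n$, then \eqref{eq:turan} is the Cauchy--Schwarz inequality for $\lambda_n$. In all other cases, $w_l(m)=0$.
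\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:char})]
We may assume that the chain is normalized. Fix a subsequence along which $(z_n,\varrho_n)\to(z,\varrho)$. All limits in $n$ are taken along this subsequence.

\textit{Step 1: paths with boundedly many self-transitions.} By \eqref{eq:moments} and \eqref{eq:mono}, the $l$th moment of $\lambda_n/\sigma_n$ is at most $l!$. After passing to a further subsequence, these measures converge weakly, with all moments, to a measure $\lambda$. Its total mass is $z$. Put $v_l:=\int y^l\,\mathrm{d}\lambda(y)/l!$. By Lemma~\ref{lma:shift},
\begin{equation}\label{eq:vl}
\frac{w_l(2n+i)}{\sigma_n}\to v_l\qquad(i\in\mathbb{Z},\ i\equiv l\bmod2).
\end{equation}
By the same lemma, $s_{2n+i}/\sigma_n$ tends to $1$ for even $i$ and to $\varrho$ for odd $i$. Therefore,
\begin{equation*}
A:=\sum_{l\text{ even}}v_l=\int\cosh y\,\mathrm{d}\lambda(y)\leq1,\qquad B:=\sum_{l\text{ odd}}v_l=\int\sinh y\,\mathrm{d}\lambda(y)\leq\varrho.
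\end{equation*}

\textit{Step 2: the remaining paths.} Let $V_K(m):=\sum_{l\geq K}w_l(m)$. By \eqref{eq:turan} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tails}
V_K(m)^2\leq\frac{K+1}{K}\,V_{K-1}(m-1)\,V_{K+1}(m+1)\qquad(K,m\in\mathbb{N}).
\end{equation}
By Step 1, $\lim_{K\to\infty}\lim_nV_K(2n+i)/\sigma_n$ equals $1-A$ for even $i$ and $\varrho-B$ for odd $i$. Taking $m=2n$ in \eqref{eq:tails} gives $1-A\leq\varrho-B$. Taking $m=2n+1$ gives the reverse inequality. Thus $1-A=\varrho-B$.

\textit{Step 3: conclusion.} We have shown that
\begin{equation*}
1-\varrho=A-B=\int e^{-y}\,\mathrm{d}\lambda(y),\qquad1+\varrho\geq A+B=\int e^y\,\mathrm{d}\lambda(y).
\end{equation*}
The first relation yields $1-\varrho\leq z$. Both together yield $z^2\leq(1-\varrho)(1+\varrho)$, again by Cauchy--Schwarz. This proves \eqref{eq:region}.

By \eqref{eq:region}, $\varrho_n\to1$ if and only if $z_n\to0$. Hence (i) and (ii) are equivalent by Lemma~\ref{lma:limits}. If (ii) holds, then every limit measure $\lambda$ is zero, so \eqref{eq:vl} gives $\mathbb{P}(L_n=l)=w_l(2n)/\sigma_n\to0$ for each $l$. This is (iii), which trivially implies (ii).
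\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:comp})]
Closed paths without self-transitions have the same weight for both chains. All other closed paths have at least as large a weight for the second chain as for the first. Hence $z_n'\leq z_n$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Our examples alternate between stretches without drift and stretches with outward drift.

\begin{theorem}\label{thm:counter}
Let $(M_k)_{k\in\mathbb{N}_0}\subseteq(0,\infty)$ be nondecreasing and let $(b_n)_{n\in\mathbb{N}_0}\subseteq(0,1/2]$ be nonincreasing, with
\begin{equation}\label{eq:hyp}
\sum_{k=0}^\infty\frac{1}{M_k}<\infty,\qquad\sum_{n=0}^\infty nb_n<\infty,\qquad\lim_{k\to\infty}16^kM_k\,b_{4^{k+2}}=\infty.
\end{equation}
For $n\in\mathbb{N}$, put
\begin{equation*}
d_n:=\begin{cases}0,&4^k\leq n<2\cdot4^k,\\ M_k/(2\cdot4^k),&2\cdot4^k\leq n<4^{k+1},\end{cases}\qquad a_n:=\frac{1-b_n}{1+e^{-d_n}},\qquad c_n:=\frac{1-b_n}{1+e^{d_n}},
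\end{equation*}
and let $a_0:=1-b_0$. Then the chain is normalized and has the SRLP, but $R<\infty$. In particular, the conjecture of van Doorn and Schrijner is false.

If also $\sum_k4^{-k}M_k<\infty$, then $a_n,c_n\to1/2$, and $\mu$ is absolutely continuous with a density that is continuous and positive on $(-1,1)$.
\end{theorem}

All assumptions hold for $M_k=(k+1)^{1+2\alpha}$ and $b_n$ as in \eqref{eq:example}. This gives the examples announced in the introduction.

The unconditioned chain spends a time of order $16^k$ between $4^k$ and $4^{k+1}$. A bridge avoids the next stretch with drift, because it would have to return against the drift, and it does so until its length is of order $16^kM_k$. The extra factor $M_k$ produces the self-transitions. Confinement of bridges is familiar from random walks in random environment; see \cite{GP11}.

\begin{proof}[Proof (Theorem~\ref{thm:counter})]
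The chain is stochastic. Since $(1/M_k)$ is nonincreasing and summable, $M_k/k\to\infty$. Put
\begin{equation*}
\kappa_n:=a_nh(n)=a_0e^{d_1+\cdots+d_n},\qquad\Gamma_k:=a_0e^{M_0+\cdots+M_{k-1}}.
\end{equation*}
The sequence $(\kappa_n)$ is nondecreasing, and $\kappa_n=\Gamma_k$ for $4^k\leq n<2\cdot4^k$. As $1/4\leq a_n\leq1$, we have $\kappa_n\leq h(n)\leq4\kappa_n$.

\textit{Step 1: a lower bound for the return probabilities.} Let $k\geq1$ and $\theta:=\pi/(2\cdot4^k)$. Define
\begin{equation*}
\varphi(j):=\begin{cases}1,&j\leq4^k,\\ \cos((j-4^k)\theta),&4^k<j<2\cdot4^k,\\ 0,&j\geq2\cdot4^k.\end{cases}
\end{equation*}
Then
\begin{equation*}
a_j\varphi(j+1)+b_j\varphi(j)+c_j\varphi(j-1)\geq\varphi(j)\cos\theta\qquad(j\in\mathbb{N}_0).
\end{equation*}
This is clear in the first and third ranges. In the second range, $a_j=c_j$, so the left-hand side equals $(b_j+(1-b_j)\cos\theta)\varphi(j)$. Iteration gives
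\begin{equation*}
\sum_{j<2\cdot4^k}p_{0j}(n)\geq\sum_jp_{0j}(n)\varphi(j)\geq\cos^n\theta\geq e^{-n\theta^2}.
\end{equation*}
Since $H(2\cdot4^k-1)\leq8\cdot4^k\Gamma_k$ and $\pi^2/2<5$, \eqref{eq:CS} yields
\begin{equation}\label{eq:lower}
p_{00}(2n)\geq\frac{\exp(-5n/16^k)}{8\cdot4^k\,\Gamma_k}\qquad(n,k\in\mathbb{N}).
\end{equation}
As $k$ is arbitrary and $p_{00}(2n)\leq\eta^{2n}$, we get $\eta=1$.

\textit{Step 2: $R<\infty$.} Let $4^k\leq n<4^{k+1}$. By \eqref{eq:green},
\begin{equation*}
g_n\leq4\sum_{i=n}^\infty\frac{\kappa_n}{\kappa_i}\leq4\left(4^{k+1}+\sum_{l=k+1}^\infty4^{l+1}\frac{\Gamma_{k+1}}{\Gamma_l}\right).
\end{equation*}
Since $\Gamma_{l+1}/\Gamma_l=e^{M_l}\to\infty$, the chain is transient and $g_n=\mathcal{O}(n)$. Thus $S<\infty$ by \eqref{eq:hyp}, and Lemma~\ref{lma:R} gives $R<\infty$.

\textit{Step 3: $z_n\to0$.} For large $n$, let $k=k(n)$ be the least integer with $n\leq16^kM_k/10$, and let $N:=4^{k+1}$. Then $k(n)\to\infty$.

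For every $m$, we have $p_{N0}(m)=p_{0N}(m)/h(N)\leq1/\Gamma_{k+1}$. By decomposing at the first visit to $N$, we see that the paths of length $2n$ from $0$ to $0$ which visit $N$ have total weight at most $1/\Gamma_{k+1}$. By \eqref{eq:lower}, the bridge therefore visits $N$ with probability at most $8\cdot4^ke^{-M_k/2}$.

Let $w$ be the total weight of the paths of length $2n$ from $0$ to $0$ which avoid $N$ and have no self-transition. Inserting one self-transition at any of the $2n+1$ possible times produces distinct paths. Since $(b_j)$ is nonincreasing, we obtain
\begin{equation*}
2n\,b_N\,w\leq w_1(2n+1)\leq s_{2n+1}\leq\sigma_n.
\end{equation*}
The minimality of $k$ gives $n>16^{k-1}M_{k-1}/10$. Altogether,
\begin{equation*}
z_n\leq8\cdot4^ke^{-M_k/2}+\frac{5}{16^{k-1}M_{k-1}\,b_{4^{k+1}}}\to0.
\end{equation*}
The SRLP follows from Theorem~\ref{thm:char}.

\textit{Step 4: the measure.} If $\sum_k4^{-k}M_k<\infty$, then $(d_n)$ has bounded variation and tends to $0$. The same is true of $(b_n)$, so Theorem~\ref{thm:MN} applies. Transience gives $\sigma_n\to0$, so there is no mass at $\pm1$.
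\end{proof}

\begin{remark}
Let $\rho_n(x):=1/\sum_{j<n}h(j)P_j(x)^2$ be the Christoffel functions. In the examples above, $C_n\to0$, whereas $\rho_n(-1)/\rho_n(1)\geq R^{-2}>0$ for all $n\in\mathbb{N}$. Hence the form of the conjecture studied in \cite{DS19} fails as well.
\end{remark}

\section{The range of validity of the conjecture}\label{sec:range}

\begin{theorem}\label{thm:range}
The following hold:
\begin{enumerate}[(i)]
\item If a birth--death chain satisfies \eqref{eq:D}, then
\begin{equation*}
\limsup_{n\to\infty}C_n=R^{-2}.
\end{equation*}
In particular, it has the SRLP if and only if $R=\infty$.
\item Let $\Psi:\mathbb{N}\to(0,\infty)$ be any nondecreasing function with
\begin{equation*}
\sum_{n=2}^\infty\frac{\log n}{n\Psi(n)}<\infty.
\end{equation*}
Then there is a normalized chain which has the SRLP, although $R<\infty$, and which satisfies
\begin{equation*}
\log\frac{1}{p_{00}(2n)}\leq\log H(n)\leq\Psi(n)
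\end{equation*}
for all large $n$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:D} can be checked on the measure or on the recurrence coefficients.

\begin{corollary}\label{cor:range}
The following hold:
\begin{enumerate}[(i)]
\item Suppose that $\mu([\eta-\delta,\eta])\geq\exp(-K(\log\delta)^2)$ for some $K>0$ and some sequence of values $\delta\to0$. Then the SRLP holds if and only if $R=\infty$.
\item Suppose that the chain is stochastic and $\sum_{n\geq2}\log n/(n\log H(n))=\infty$. Then the SRLP holds if and only if
\begin{equation*}
\sum_{n=0}^\infty\frac{1}{a_nh(n)}\sum_{j=0}^nb_jh(j)=\infty.
\end{equation*}
This applies to every stochastic chain with $\inf_na_n>0$ and $a_n/c_n\leq1+\mathcal{O}(n^{-1}\log n)$.
\end{enumerate}
\end{corollary}

In contrast to \cite{DS19}, Corollary~\ref{cor:range} (i) requires no regularity of $\mu$. It only needs a lower bound near $\eta$, along one sequence, which is weaker than any power of $\delta$.

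To prove Theorem~\ref{thm:range} (i), we find a sequence of lengths for which the bridge makes its self-transitions only near its two ends. Looking for a good subsequence in a convolution estimate is in the spirit of work on lower limits of convolution tails \cite{FK07,Ru73}.

\begin{proof}[Proof (Theorem~\ref{thm:range} (i))]
We may assume that the chain is normalized. Lemma~\ref{lma:limits} gives $\limsup_nC_n\leq R^{-2}$, which settles the case $R=\infty$. If $R=1$, then $\mu$ is symmetric and $C_n\equiv1$. So let $1<R<\infty$. By Lemma~\ref{lma:R}, $0<S<\infty$; in particular, the chain is transient.

\textit{Step 1: we show that}
\begin{equation}\label{eq:div}
\sum_{N=1}^\infty\frac{1}{N^2\epsilon_N}=\infty.
\end{equation}
We have $\log(1/\sigma_n)\geq\sum_{N<n}\epsilon_N$. For large $n$, the Cauchy--Schwarz inequality therefore gives
\begin{equation*}
\frac{(\log n)^2}{9}\leq\Bigg(\sum_{\sqrt{n}\leq N<n}\frac{1}{N}\Bigg)^2\leq\log\frac{1}{\sigma_n}\sum_{\sqrt{n}\leq N<n}\frac{1}{N^2\epsilon_N},
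\end{equation*}
that is,
\begin{equation*}
\frac{\log n}{n\log(1/\sigma_n)}\leq\frac{9}{n\log n}\sum_{\sqrt{n}\leq N<n}\frac{1}{N^2\epsilon_N}.
\end{equation*}
Since $\sum_{N<n\leq N^2}1/(n\log n)\leq\log2$ for $N\geq2$, summation over $n$ shows that \eqref{eq:D} implies \eqref{eq:div}.

\textit{Step 2: choice of the lengths.} Let $\nu_j$ be the image of $h(j)P_j(x)^2\,\mathrm{d}\mu(x)$ under $x\mapsto x^2$. Its moments are $U_j(k):=p_{jj}(2k)$. Define the nondecreasing function
\begin{equation*}
\xi(\delta):=\nu_0((1-\delta,1])+\sum_{j=0}^\infty b_j\,\nu_j((1-\delta,1])\qquad(\delta>0).
\end{equation*}
By Tonelli's theorem,
\begin{equation*}
\int_0^\infty\frac{\nu_j((1-\delta,1])}{\delta^2}\,\mathrm{d}\delta=\int\frac{\mathrm{d}\nu_j(y)}{1-y}=\sum_{k=0}^\infty U_j(k)\leq g_j.
\end{equation*}
Hence $\int_0^\infty\xi(\delta)\delta^{-2}\,\mathrm{d}\delta\leq g_0+S<\infty$.

Suppose that $\xi(2\epsilon_N)\geq c/N$ for some $c>0$ and all $N>N_0$. Integrating over the intervals $[2\epsilon_N,2\epsilon_{N-1}]$, we would get
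\begin{equation*}
\infty>\sum_{N>N_0}\frac{1}{N}\left(\frac{1}{\epsilon_N}-\frac{1}{\epsilon_{N-1}}\right)=\sum_{N>N_0}\frac{1}{N(N+1)}\left(\frac{1}{\epsilon_N}-\frac{1}{\epsilon_{N_0}}\right),
\end{equation*}
which contradicts \eqref{eq:div}. Thus there is a sequence of integers $N\to\infty$ along which
\begin{equation}\label{eq:good}
N\xi(2\epsilon_N)\to0.
\end{equation}
From now on, $N$ runs through this sequence and $n:=4N+4$. By Lemma~\ref{lma:limits}, we may also assume that $s_n^{-1}x^n\,\mathrm{d}\mu(x)$ converges to $(1-\gamma)\delta_1+\gamma\delta_{-1}$, where $1-\gamma-\gamma R^2\geq0$. It suffices to prove that equality holds.

Put $\vartheta:=1-\epsilon_N$. Then $\vartheta^2\geq1-2\epsilon_N$ and $\sigma_{2N}/s_n\to1$. Since $(\epsilon_k)$ is nonincreasing,
\begin{equation}\label{eq:window}
\vartheta^i\sigma_{2N-i}\leq\sigma_{2N}\qquad(0\leq i\leq N).
\end{equation}

\textit{Step 3: self-transitions at large states.} The expected number of self-transitions at $j$ of the bridge of length $n$ is $b_j(p_{0j}\ast p_{j0})(n-1)/s_n$, where $\ast$ denotes convolution on $\mathbb{N}_0$. We claim that
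\begin{equation}\label{eq:occupation}
(p_{0j}\ast p_{j0})(n-1)\leq4\sigma_{2N}\big((2N+2)\,\nu_j((1-2\epsilon_N,1])+8g_j\big).
\end{equation}

Decomposing at the first and at the last visit to $j$, respectively, we write $p_{0j}=f\ast p_{jj}$ and $p_{j0}=p_{jj}\ast f'$ with nonnegative sequences $f$ and $f'$. Let $F:=f\ast f'$. Then $(F\ast p_{jj})(m)$ is the total weight of the paths of length $m$ from $0$ to $0$ which visit $j$. In particular,
\begin{equation}\label{eq:F}
\sum_{0\leq k\leq m/2}F(m-2k)U_j(k)\leq s_m\qquad(m\in\mathbb{N}_0).
\end{equation}
Since $p_{jj}(2k+1)\leq p_{jj}(2k)=U_j(k)$ and $p_{0j}\ast p_{j0}=F\ast p_{jj}\ast p_{jj}$, we have
\begin{equation*}
(p_{0j}\ast p_{j0})(4N+3)\leq G(4N+3)+2G(4N+2)+G(4N+1),
\end{equation*}
where
\begin{equation*}
G(m):=\sum_{0\leq k\leq m/2}F(m-2k)(U_j\ast U_j)(k).
\end{equation*}
For these three values of $m$, only $k\leq2N+1$ occurs. Lemma~\ref{lma:conv} with $T=0$ and \eqref{eq:F} give
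\begin{equation*}
G(m)\leq(2N+2)\,\nu_j((\vartheta^2,1])\,s_m+4\sum_{i=0}^N\vartheta^i\,U_j(\lfloor i/2\rfloor)\,s_{m-2i}.
\end{equation*}
By \eqref{eq:mono} and \eqref{eq:window}, $\vartheta^is_{m-2i}\leq\sigma_{2N}$ for $0\leq i\leq N$. As $\sum_iU_j(\lfloor i/2\rfloor)\leq2g_j$, \eqref{eq:occupation} follows.

By \eqref{eq:good} and \eqref{eq:occupation}, the probability that the bridge makes a self-transition at some state $j>j_0$ is at most
\begin{equation}\label{eq:far}
32\sum_{j>j_0}b_jg_j+o(1)\qquad(N\to\infty).
\end{equation}

\textit{Step 4: self-transitions in the middle of the bridge.} Let $q_N(T)$ be the probability that the bridge of length $n$ makes a self-transition between the times $2T$ and $n-2T$. We show that
\begin{equation}\label{eq:middle}
\lim_{T\to\infty}\limsup_{N\to\infty}q_N(T)=0.
\end{equation}

Fix $j$. We have $p_{0j}(i)p_{j0}(j)\leq s_{i+j}\leq\sigma_{\lfloor i/2\rfloor}$, and the same bound holds for $p_{0j}(j)p_{j0}(i)$. Hence there is a constant $K_j$, independent of $N$ and $T$, such that
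\begin{align*}
\sum_{i=2T}^{n-1-2T}p_{0j}(i)p_{j0}(n-1-i)&\leq K_j\sum_{i=T}^{2N+1-T}\sigma_i\,\sigma_{2N+1-i}\\
&\leq K_j\sigma_{2N}\Bigg((2N+2)\xi(2\epsilon_N)+4\sum_{i=T}^\infty\sigma_{\lfloor i/2\rfloor}\Bigg).
\end{align*}
The second inequality follows from Lemma~\ref{lma:conv} for $\nu_0$ and from \eqref{eq:window}. Since $\sum_i\sigma_i\leq g_0<\infty$, each fixed state contributes $0$ to the iterated limit in \eqref{eq:middle}. By \eqref{eq:far} and $S<\infty$, the contribution of the states $j>j_0$ is arbitrarily small for large $j_0$. This proves \eqref{eq:middle}.

\textit{Step 5: conclusion.} By \eqref{eq:limits}, the probability that the bridge is at $i$ at time $2T$ and at $j$ at time $n-2T$ tends to
\begin{equation*}
p_{0i}(2T)p_{0j}(2T)\left(1-\gamma+(-1)^{i+j}\gamma R_iR_j\right).
\end{equation*}
If $i+j$ is odd, there must be a self-transition in between. With $\beta_T:=\sum_i(-1)^ip_{0i}(2T)$, we obtain
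\begin{equation*}
\limsup_{N\to\infty}q_N(T)\geq(1-\gamma-\gamma R^2)\,\frac{1-\beta_T^2}{2}.
\end{equation*}
Iterating \eqref{eq:rec} at $x=-1$ gives $\sum_i(-1)^iR_i\,p_{0i}(2T)=1$. Since $R_i\to R$, and since $p_{0i}(2T)\to0$ for each $i$ by transience, we get $\beta_T\to1/R<1$. Now \eqref{eq:middle} forces $1-\gamma-\gamma R^2=0$. By Lemma~\ref{lma:limits}, $C_n\to R^{-2}$ along our sequence.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:range} (ii))]
Grouping the terms with $4^{l-1}<n\leq4^l$ shows that $\sum_ll/\Psi(4^l)<\infty$. Define
\begin{equation*}
\frac{1}{M_k}:=\frac{1}{k^2}+4\sum_{l\geq k/2}\frac{1}{\Psi(4^l)}\quad(k\in\mathbb{N}),\qquad M_0:=M_1.
\end{equation*}
Then $(M_k)$ is nondecreasing and $\sum_k1/M_k<\infty$. The terms with $k/2\leq l\leq k$ give $2kM_k\leq\Psi(4^k)$.

Let $\tau_k:=\sum_{l\geq k}1/M_l$. The numbers
\begin{equation*}
u_k:=\frac{1}{M_k\sqrt{\tau_k}}\leq2\left(\sqrt{\tau_k}-\sqrt{\tau_{k+1}}\right)
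\end{equation*}
are summable, and $u_kM_k\to\infty$. Hence the nonincreasing sequence
\begin{equation*}
b_n:=\min\Bigg\{\frac{1}{2},\ \sum_{k\geq0:\,4^{k+2}\geq n}16^{-k}u_k\Bigg\}
\end{equation*}
satisfies \eqref{eq:hyp}, and Theorem~\ref{thm:counter} applies. If $4^k\leq n<4^{k+1}$ and $k$ is large, then $H(n)\leq4^{k+2}\Gamma_{k+1}$, so
\begin{equation*}
\log H(n)\leq(k+2)\log4+(k+1)M_k\leq2kM_k\leq\Psi(n).
\end{equation*}
The remaining inequality follows from \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:range})]
Put $\Phi(n):=\log(\eta^{2n}/p_{00}(2n))$, which is nondecreasing.

(i) We have $p_{00}(2n)\geq(\eta-\delta)^{2n}\mu([\eta-\delta,\eta])$. Taking $n=\lfloor1/\delta\rfloor$ shows that $\Phi(n)=\mathcal{O}((\log n)^2)$ along an unbounded sequence of $n$. For these $n$, the sums $\sum_{\sqrt{n}\leq m\leq n}\log m/(m\Phi(m))$ are bounded away from $0$. Hence \eqref{eq:D} holds.

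(ii) By \eqref{eq:CS}, $\eta^{2n}\geq p_{00}(2n)\geq1/H(n)$. If $\eta<1$, then $\log H(n)$ grows at least linearly, which contradicts the assumption. So the chain is normalized and $\Phi(n)\leq\log H(n)$. Now apply Theorem~\ref{thm:range} (i) and Lemma~\ref{lma:R}. Under the conditions of the last assertion, the identity $a_nh(n)=a_0\prod_{j=1}^na_j/c_j$ gives $\log H(n)=\mathcal{O}((\log n)^2)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:range} is sharp among conditions that bound the return probabilities from below by a monotone sequence. It does not say that the conjectured equivalence fails for every chain which violates \eqref{eq:D}. For such chains the SRLP is still characterized by Theorem~\ref{thm:char}, which is a condition on moments and not a series test.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch78} T. S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, New York, 1978.

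\bibitem{Do18a} E. A. van Doorn, \emph{On the strong ratio limit property for discrete-time birth-death processes}, SIGMA \textbf{14} (2018), 047; arXiv:1801.00506.

\bibitem{Do18b} E. A. van Doorn, \emph{Asymptotic period of an aperiodic Markov chain}, arXiv:1712.10199.

\bibitem{DS95} E. A. van Doorn and P. Schrijner, \emph{Ratio limits and limiting conditional distributions for discrete-time birth-death processes}, J. Math. Anal. Appl. \textbf{190} (1995), 263--284.

\bibitem{DS19} E. A. van Doorn and R. Szwarc, \emph{On a property of random walk polynomials involving Christoffel functions}, J. Math. Anal. Appl. \textbf{477} (2019); arXiv:1903.00054.

\bibitem{FK07} S. Foss and D. Korshunov, \emph{Lower limits and equivalences for convolution tails}, Ann. Probab. \textbf{35} (2007), 366--383.

\bibitem{GP11} N. Gantert and J. Peterson, \emph{Maximal displacement for bridges of random walks in a random environment}, Ann. Inst. Henri Poincar\'{e} Probab. Stat. \textbf{47} (2011), 663--678.

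\bibitem{Ka21} S. Kahler, \emph{Tur\'{a}n's inequality, nonnegative linearization and amenability properties for associated symmetric Pollaczek polynomials}, J. Approx. Theory \textbf{268} (2021), 105580.

\bibitem{KM59} S. Karlin and J. McGregor, \emph{Random walks}, Illinois J. Math. \textbf{3} (1959), 66--81.

\bibitem{Ke95} H. Kesten, \emph{A ratio limit theorem for (sub) Markov chains on $\{1,2,\ldots\}$ with bounded jumps}, Adv. in Appl. Probab. \textbf{27} (1995), 652--691.

\bibitem{MN83} A. M\'{a}t\'{e} and P. Nevai, \emph{Orthogonal polynomials and absolutely continuous measures}, Approximation Theory IV, Academic Press, New York, 1983, pp. 611--617.

\bibitem{Or61} S. Orey, \emph{Strong ratio limit property}, Bull. Amer. Math. Soc. \textbf{67} (1961), 571--574.

\bibitem{Pr65} W. E. Pruitt, \emph{Strong ratio limit property for $R$-recurrent Markov chains}, Proc. Amer. Math. Soc. \textbf{16} (1965), 196--200.

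\bibitem{Ru73} W. Rudin, \emph{Limits of ratios of tails of measures}, Ann. Probab. \textbf{1} (1973), 982--994.

\end{thebibliography}

\end{document}
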